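\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,stmaryrd,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\HH}{{\operatorname{HH}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\iDer}{Der_{\rm int}}
\DeclareMathOperator{\ad}{ad}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\newcommand{\ls}[1]{(\!(#1)\!)}

\title{Integrable derivations and Birkhoff factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using a Birkhoff factorisation, we give a short and self-contained proof of a theorem of Briggs and Rubio y Degrassi: the integrable classes in $\HH^1(A)$ are closed under the Lie bracket and, in characteristic $p$, under $p$th powers. The argument involves no obstruction theory and no chain condition, and so it applies to every algebra over every commutative ring.
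\end{abstract}

\maketitle

\section{Introduction}

A derivation on an algebra $A$ is integrable when it is the linear term of an automorphism $1+\alpha_1t+\alpha_2t^2+\cdots$ of $A\ps{t}$. The notion goes back to Hasse and Schmidt \cite{HS}. The classes of such derivations make up a submodule $\HH^1_{\rm int}(A)$ of the first Hochschild cohomology, which has been studied in representation theory by Farkas, Geiss and Marcos \cite{FGM} and by Linckelmann \cite{ML}.

Briggs and Rubio y Degrassi prove that, for an Artin algebra over a commutative Artinian ring, this submodule is a (restricted) Lie subalgebra of $\HH^1(A)$ \cite[Corollary 1]{BR}. The purpose of this note is to give a simpler proof of their theorem. The Artinian hypotheses play no part in it.

\begin{theorema}[See Corollary \ref{cor_main}]\label{theo_main}
Let $A$ be any algebra over a commutative ring $k$. The submodule $\HH^1_{\rm int}(A)$ of $\HH^1(A)$ is a Lie subalgebra, and it is a restricted Lie subalgebra whenever $A$ contains a field of characteristic $p>0$.
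\end{theorema}

The difficulty is that the obvious automorphisms, a commutator and a $p$th power, exhibit the desired derivations as coefficients of $t^2$ and $t^p$ rather than of $t$. In \cite{BR} this is overcome by localising at each prime, applying two theorems from Gerstenhaber's obstruction theory \cite[Theorems 3 and 5]{G}, and using the descending chain condition to pass from finite to infinite order.

For the bracket a second method is known. One writes a series in two variables as an infinite ordered product, with a factor for each rational slope, and shows by induction that every factor is an automorphism. Narv\'aez Macarro and Tirado Hern\'andez do this for commutative algebras in \cite{NT}. A decomposition of the same kind was found earlier by Ditters and by Shay in the setting of Hopf algebras, and was extended by Hazewinkel \cite{H}. Closure under $p$th powers is obtained in \cite{NT} for derivations that are integrable to each finite order, and is left open there for integrable derivations.

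We also use two variables, but we invert one of them. Two factors then suffice, one with only negative powers of that variable and one with none, and a single identity shows that the latter is an automorphism. This device is the Birkhoff factorisation, which we borrow from the work of Connes and Kreimer on renormalisation \cite{CK}. Closure under brackets follows at once, and closure under $p$th powers comes from the equation $(d/dz)^p=0$.

\subsection*{Outline}
Section \ref{sec_int} contains the definitions and the factorisation lemma. Theorem \ref{theo_main} is deduced in Section \ref{sec_lie}. The proofs rely on no outside results. The appendix translates the relevant parts of \cite{H} into the language of derivations, for comparison.

\section{Integrable derivations}\label{sec_int}

Throughout, $k$ is a commutative ring, $A$ is a $k$-algebra and $E=\End_k(A)$. We write $\Der(A)\subseteq E$ for the Lie algebra of $k$-linear derivations, and $\HH^1(A)$ for its quotient by the inner derivations. All variables are central.

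Let $\Aut_1(A\ps{t})$ be the group of $k\ps{t}$-algebra automorphisms of $A\ps{t}$ that are congruent to the identity modulo $t$. Its elements are the series
\[
\alpha=1+\alpha_1t+\alpha_2t^2+\cdots\in E\ps{t}
\]
such that $\alpha(xy)=\alpha(x)\alpha(y)$ for all $x,y\in A$. The coefficient of $t$ in this equation says that $\alpha_1$ is a derivation.

\begin{definition}[\cite{HS,BR}]
A derivation is \emph{integrable} if it equals $\alpha_1$ for some $\alpha\in\Aut_1(A\ps{t})$. The set of these derivations is written $\iDer(A)$, and its image in $\HH^1(A)$ is written $\HH^1_{\rm int}(A)$.
\end{definition}

Composing two automorphisms adds their linear coefficients, and the substitution $t\mapsto ct$, with $c\in k$, multiplies the linear coefficient by $c$. Hence $\iDer(A)$ is a $k$-submodule of $\Der(A)$.

We now allow the coefficients to be Laurent series in a second variable $z$. The ring $E\ls{z}\ps{t}$ consists of the series $\sum_{n\geq0}\gamma_nt^n$ in which each $\gamma_n\in E\ls{z}$ has a pole of finite order, depending on $n$. The algebra $A\ls{z}\ps{t}$ is a left module over this ring, by the rule $(fz^it^m)(xz^jt^n)=f(x)z^{i+j}t^{m+n}$.

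\begin{definition}
A unit $\gamma$ of $E\ls{z}\ps{t}$ is \emph{multiplicative} if $\gamma(xy)=\gamma(x)\gamma(y)$ for all $x,y\in A$.
\end{definition}

\begin{remark}\label{rem_mult}
Expanding in powers of $z$ and $t$, the same equation then holds for all $x,y\in A\ls{z}\ps{t}$. So the multiplicative units act as algebra automorphisms, and they form a group.

Substituting for $t$ is a ring homomorphism, which may be applied to both sides of the defining equation. Therefore $t\mapsto z^{-j}t$ takes multiplicative units to multiplicative units, for any integer $j$. For the same reason, each $\alpha\in\Aut_1(A\ps{t})$ gives multiplicative units $\alpha(t)$, $\alpha(z)$ and $\alpha(z+t)$, where $\alpha(u)=\sum\alpha_nu^n$.
\end{remark}

The next lemma is the heart of the proof. It adapts the Birkhoff factorisation of characters of a Hopf algebra \cite{CK} (see also \cite[Theorem II.5.1]{M}), and the recursion in it goes back at least to Atkinson \cite{A}.

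\begin{lemma}\label{lem_key}
If $\gamma=1+\gamma_1t+\gamma_2t^2+\cdots\in E\ls{z}\ps{t}$ is multiplicative, then every coefficient of the Laurent series $\gamma_1$ is an integrable derivation on $A$.
\end{lemma}

\begin{proof}
The substitution $t\mapsto z^{-j}t$ replaces $\gamma_1$ with $z^{-j}\gamma_1$, so it is enough to treat the coefficient $D$ of $z^0$.

We first find series $\nu=1+\sum_{n\geq1}\nu_nt^n$ and $\rho=1+\sum_{n\geq1}\rho_nt^n$ such that
\[
\gamma\nu=\rho,\qquad \nu_n\in z^{-1}E[z^{-1}],\qquad \rho_n\in E\ps{z}.
\]
The coefficient of $t^n$ in this equation reads
\[
\rho_n-\nu_n=\gamma_n+\gamma_{n-1}\nu_1+\cdots+\gamma_1\nu_{n-1},
\]
which determines $\rho_n$ and $\nu_n$ recursively, because $E\ls{z}=E\ps{z}\oplus z^{-1}E[z^{-1}]$. In particular $\rho_1-\nu_1=\gamma_1$, so the constant term of $\rho_1$ is $D$. By the geometric series, $\nu^{-1}$ has the same form as $\nu$, and $\rho^{-1}$ has the same form as $\rho$.

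Let $x,y\in A$. As $\gamma$ is multiplicative we have $\rho(x)\rho(y)=\gamma\big(\nu(x)\nu(y)\big)$, and as $\gamma=\rho\nu^{-1}$ this can be written
\begin{equation}\label{eq_key}
\rho^{-1}\big(\rho(x)\rho(y)\big)-xy=\nu^{-1}\big(\nu(x)\nu(y)\big)-xy.
\end{equation}
The left side contains no negative powers of $z$, and the right side contains only negative powers of $z$. So both sides vanish, and $\rho(xy)=\rho(x)\rho(y)$. Since $\rho$ has no poles we may set $z=0$, and we obtain an element $1+Dt+\cdots$ of $\Aut_1(A\ps{t})$.
\end{proof}

\section{The restricted Lie algebra structure}\label{sec_lie}

In this section we apply Lemma \ref{lem_key} twice, first to the bracket.

\begin{theorem}\label{th_bracket}
The commutator of two integrable derivations on $A$ is integrable.
\end{theorem}

\begin{proof}
Let $\alpha,\beta\in\Aut_1(A\ps{t})$. The series $\alpha(z)\beta(t)\alpha(z)^{-1}$ is multiplicative by Remark \ref{rem_mult}. It is congruent to $1$ modulo $t$, and its coefficient of $t$ is
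\[
\alpha(z)\beta_1\alpha(z)^{-1}=\beta_1+[\alpha_1,\beta_1]z+\cdots.
\]
By Lemma \ref{lem_key}, $[\alpha_1,\beta_1]$ is integrable.
\end{proof}

For $p$th powers we need the formula of Jacobson that underlies the definition of a restricted Lie algebra \cite[Chapter V, \S7]{J}. We recall it with its standard proof.

\begin{lemma}[Jacobson]\label{lem_jac}
Let $p$ be a prime, and let $a,b$ be elements of a ring in which $p=0$. Then $(a+b)^p-a^p-b^p$ is an $\mathbb F_p$-linear combination of the elements $\ad(c_1)\cdots\ad(c_{p-1})(b)$ with each $c_i\in\{a,b\}$, where $\ad(c)=[c,-]$.
\end{lemma}

\begin{proof}
For a variable $\lambda$ put $c=a+\lambda b$, and write $c^p=a^p+\sum_{i=1}^{p-1}s_i\lambda^i+b^p\lambda^p$. Differentiating with respect to $\lambda$, and using $\binom{p-1}{i}\equiv(-1)^i$ modulo $p$, gives
\[
\sum_{i=1}^{p-1}is_i\lambda^{i-1}=\sum_{i=0}^{p-1}c^{p-1-i}bc^{i}=\ad(c)^{p-1}(b).
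\]
So each $s_i$ is a linear combination of the stated kind. Now set $\lambda=1$.
\end{proof}

\begin{theorem}\label{th_power}
Suppose that $pA=0$ for a prime $p$. If $D$ is an integrable derivation on $A$, then so is $D^p$.
\end{theorem}

\begin{proof}
Write $L=\iDer(A)$, and choose $\alpha\in\Aut_1(A\ps{t})$ with $\alpha_1=D$. A prime will denote the derivative with respect to $z$. The series
\[
\alpha(z)^{-1}\alpha(z+t)=1+\omega t+\cdots,\qquad\text{where }\omega=\alpha(z)^{-1}\alpha'(z),
\]
is multiplicative by Remark \ref{rem_mult}, so $\omega\in L\ps{z}$ by Lemma \ref{lem_key}. The constant term of $\omega$ is $D$.

Regard $E\ps{z}$ as a subring of $\End_k(A\ps{z})$. The latter ring also contains $\partial=d/dz$, and $[\partial,f]=f'$ for $f\in E\ps{z}$. We have $\partial^p=0$, since $p$ divides any product of $p$ consecutive integers. Therefore
\[
(\partial+\omega)^p=\big(\alpha(z)^{-1}\circ\partial\circ\alpha(z)\big)^p=0.
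\]
The space $L\ps{z}$ is stable under $\ad(\partial)$, and it is stable under $\ad(\omega)$ by Theorem \ref{th_bracket}. Lemma \ref{lem_jac}, with $a=\partial$ and $b=\omega$, now gives
\[
-\omega^p=(\partial+\omega)^p-\partial^p-\omega^p\in L\ps{z}.
\]
Taking constant terms shows that $D^p\in L$.
\end{proof}

\begin{corollary}\label{cor_main}
For any algebra $A$ over a commutative ring $k$, the submodules $\iDer(A)\subseteq\Der(A)$ and $\HH^1_{\rm int}(A)\subseteq\HH^1(A)$ are Lie subalgebras. They are restricted Lie subalgebras whenever $A$ contains a field of characteristic $p>0$.
\end{corollary}

\begin{proof}
If $A$ contains a field of characteristic $p$ then $pA=0$, so the claims about $\iDer(A)$ follow from Theorems \ref{th_bracket} and \ref{th_power}. The bracket and the $p$th power on $\HH^1(A)$ are computed on representatives in $\Der(A)$, so the claims pass to the image $\HH^1_{\rm int}(A)$.
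\end{proof}

\begin{remark}
The equation $(\partial+\omega)^p=0$ is the familiar fact that a trivial connection has zero $p$-curvature, which is the easy half of Cartier's theorem \cite[Theorem 5.1]{K}. Its role above is to express $D^p$ as a Lie polynomial in the coefficients of $\omega=\sum\omega_nz^n$. The first of these are
\[
\omega_0=D,\qquad \omega_1=2\alpha_2-D^2,\qquad \omega_2=3\alpha_3-2D\alpha_2-\alpha_2D+D^3.
\]
Thus $D^2=\omega_1$ when $p=2$, and $D^3=\omega_2+[\omega_0,\omega_1]$ when $p=3$.
\end{remark}

\appendix
\section*{Appendix. Curves in Hopf algebras}

Together with \cite{NT}, the earlier work closest to this note is \cite{H}. Since it is phrased in terms of Hopf algebras, we explain the overlap. Nothing here is used in the proofs above.

A \emph{curve} in a Hopf algebra $H$ is a series $1+d_1t+d_2t^2+\cdots$ in $H\ps{t}$ such that $\Delta(d_n)=\sum_{i+j=n}d_i\otimes d_j$, where $d_0=1$. The universal example is $Z(t)=\sum Z_nt^n$ in the Hopf algebra $\mathrm{NSymm}=\mathbb Z\langle Z_1,Z_2,\ldots\rangle$. Each $\alpha\in\Aut_1(A\ps{t})$ defines a ring homomorphism $\mathrm{NSymm}\to E$ by $Z_n\mapsto\alpha_n$, and this carries curves to elements of $\Aut_1(A\ps{t})$. A pair of automorphisms is handled in the same way, using two universal curves $X$ and $Y$.

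\begin{enumerate}
\item The theorem of Ditters and Shay \cite[Theorem 3.5]{H} writes the commutator of $X(s)$ and $Y(t)$ as an ordered product of curves in the monomials $s^at^b$, one for each pair of coprime positive integers $(a,b)$. The factor with $a=b=1$ yields Theorem \ref{th_bracket}.

\item Hazewinkel decomposes $Z(s)^{-1}Z(t)^{-1}Z(s+t)$ similarly, and deduces that each Newton primitive $P_n$ is the linear coefficient of a curve \cite[Theorem 3.22]{H}. The image of $P_{n+1}$ in $E$ is $\omega_n$, so this yields the integrability of the coefficients of $\omega$.

\item By constructing a basis indexed by Lyndon words, Hazewinkel goes on to show that every primitive element of $\mathrm{NSymm}$ is the linear coefficient of a curve. Theorem \ref{th_power} could also be extracted from this deeper result, since $p!$ times the coefficient of $t^p$ in $\log Z(t)$ is an integral primitive congruent to $\pm Z_1^p$ modulo $p$.
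\end{enumerate}

The two series to which we apply Lemma \ref{lem_key} are thus, up to minor changes, the ones considered in \cite{H}. The simplification is that the identity \eqref{eq_key} takes the place of the infinite products in (1) and (2), and the equation $\partial^p=0$ takes the place of the basis theorem in (3).

\end{document}
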